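\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\thr}{\mathrm{thr}}
\newcommand{\MSb}{\overline{\mathrm{MS}}}

\title{Threshold-Weighted Slicing for W+jet Production at N$^3$LO in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a slicing formula for the next-to-next-to-next-to-leading order (N$^3$LO) QCD corrections to W+jet production in hadronic collisions, for general infra-red safe observables and in full colour. It also covers the transverse momentum spectrum of the W boson at $\mathcal{O}(\alpha_s^4)$. At this order one-jettiness slicing is so far complete only at leading colour, because the non-dipole part of its three-loop soft function is unknown. We remove that three-loop function altogether. Events just above the cut are weighted by an explicit polynomial in the logarithm of the ratio of one-jettiness to a partonic threshold variable. The unresolved contribution then contains only published functions, and the error vanishes with the same power of the cut-off as in ordinary slicing. The derivation assumes the standard factorisation formulae and power counting through third order, and is checked analytically at one loop. We give no numerical predictions.
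\end{abstract}

\section{Introduction}

W bosons recoiling against a jet are produced copiously at the LHC. Their distributions constrain the gluon and flavour content of the proton, enter the modelling needed to measure the W mass, and describe a background to many searches. The next-to-next-to-leading order (NNLO) QCD corrections to
\begin{equation}
pp\to \mathrm{W}^\pm(\to l\nu_l)+\mathrm{jet}+X
\end{equation}
were obtained with $N$-jettiness slicing~\cite{BFLP} and with antenna subtraction~\cite{GGGHW,source}. They give the jet distributions and the $p_T^W$ spectrum to $\mathcal{O}(\alpha_s^3)$. Calculations of inclusive W production at N$^3$LO, such as~\cite{CN}, have this same fixed-order accuracy at non-zero $p_T^W$.

Going one order further requires a way to cancel the triple-unresolved infra-red singularities. The most advanced candidate is one-jettiness slicing~\cite{BFLP,STW,GSTW}, which reduces the problem to W+2 jet production at NNLO and to a product of hard, beam, jet and soft functions. The hard~\cite{hard}, beam~\cite{beam} and jet~\cite{jet} functions are known to three loops in full colour, and the soft function to two loops~\cite{soft2}. Very recently Buonocore et al.\ computed the three-loop dipole part of the soft function numerically~\cite{dipole}, which completes the method at leading colour. They left the higher colour correlations open.

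A different soft function with the same three Wilson lines is known completely. It describes the threshold at which the system recoiling against the boson becomes massless~\cite{thresh}, and Liu and Stahlhofen computed it analytically to three loops, including the non-dipole term~\cite{LS}. A cut on the recoil mass is not a slicing method, however, since energetic radiation along the beams is singular at any value of that mass.

Here we combine the two variables so that a single cut-off suffices and only the threshold soft function is needed at three loops. To our knowledge this is the first full-colour N$^3$LO slicing formula for a hadron-collider process with a jet in which every unresolved ingredient is available.

Several earlier ideas enter. Separate soft and collinear cuts are familiar at NLO~\cite{HO}. An unknown N$^3$LO slicing coefficient was extracted from a known inclusive cross section in~\cite{Cieri}. Refs.~\cite{dipole,simple} exploit the fact that the difference between the soft functions of two observables is simpler than either. The joint limit of threshold and zero-jettiness was studied for colour singlets in~\cite{BEMT}. The new element is the event weight, which makes the difference between the two observables cancel without being computed.

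Section~\ref{sec:result} states the formula and Section~\ref{sec:proof} derives it. Section~\ref{sec:check} gives a sum rule for the one-jettiness soft function and verifies it at one loop. Section~\ref{sec:pt} treats the $p_T^W$ spectrum.

\section{W boson plus jet production at third order}\label{sec:result}

We work in the hadronic centre-of-mass frame with massless partons. The incoming partons have momenta $p_{a,b}=\xi_{a,b}P_{a,b}$, the lepton pair has momentum $q$, and $P_X=p_a+p_b-q$. The light-like vectors $n_a$, $n_b$, $n_J$ have unit time component, with $n_{a,b}$ along the beams. We define
\begin{equation}\label{eq:vars}
\Tau=\min_{n_J}\sum_{k\in X}\min\{n_a\cdot k,\;n_b\cdot k,\;n_J\cdot k\},\qquad
\omega=E_X-|\vec P_X|,\qquad r=\frac{\Tau}{\omega}.
\end{equation}
Here $\Tau$ is the one-jettiness and $\omega=P_X^2/(E_X+|\vec P_X|)$ is the threshold variable. Choosing $n_J$ along $\vec P_X$ shows that $\Tau\le n_J\cdot P_X=\omega$, so $0\le r\le1$.

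Let $O$ be a bounded infra-red safe measurement function, such as a histogram bin with fiducial cuts, that requires a jet above some fixed transverse momentum. We write $Q$ for a fixed scale of that order. For a weight $U(\omega,\Tau)$ we set
\begin{equation}\label{eq:weighted}
\sigma[U]=\sum_{i,j}\int\rd\xi_a\,\rd\xi_b\,f_i(\xi_a)f_j(\xi_b)\int\rd\hat\sigma_{ij}(p_a,p_b)\;O\;U(\omega,\Tau),
\end{equation}
where $\rd\hat\sigma$ is the $\MSb$-subtracted partonic cross section. The physical cross section is $\sigma=\sigma[1]$. At fixed $p_{a,b}$ the variable $\omega$ depends only on $q$, so $U$ is an infra-red safe observable for $\rd\hat\sigma$. In particular, in the mass factorisation terms $\omega$ is computed from the momentum fractions at which the parton distributions $f$ are evaluated. We take $\mu_R=\mu_F=\mu$ and count powers of $a_s=\alpha_s(\mu)/4\pi$ relative to the Born term.

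We denote the Born measure by $\rd\Phi$. It includes the momentum fractions $x_{a,b}$, the flux and the sum over channels, and the Born partons have energies $E_a,E_b,E_J$. Each channel has a single colour tensor, so the hard function $H$ and the soft functions are scalars. A tilde denotes the Laplace transform, $\tilde J(y)=\int_0^\infty\rd s\,e^{-ys}J(s)$. With Wilson lines $Y_i$ along the Born partons, consider
\begin{equation}\label{eq:soft}
\tilde S(u,\nu)=\sum_{X_s}\big|\langle X_s|\mathrm{T}[Y_aY_bY_J]|0\rangle\big|^2
\exp\Big(-u\sum_{k\in X_s}\min_i n_i\cdot k-\nu\sum_{k\in X_s}n_J\cdot k\Big),
\end{equation}
normalised to one at lowest order. Setting $\nu=0$ in the bare expression gives the one-jettiness soft function $\tilde S_\Tau(u)$. Setting $u=0$ gives the threshold soft function $\tilde S_\thr(\nu)$ of~\cite{LS}. Each is then renormalised in $\MSb$, as are the inclusive jet function $J$ and the beam function matching kernels $\mathcal I$.

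Let $\delta\ll Q$ be the cut-off. At fixed order the single-variable transforms are polynomials in $\lambda=-\ln(u\delta e^{\gamma_E})$. Since $u^{-\eta}$ is the transform of a distribution with cumulant $T^\eta/\Gamma(1+\eta)$, the cumulant up to $T=\delta e^t$ follows from the linear map
\begin{equation}\label{eq:cum}
\mathcal C_t[\lambda^m]=\partial_\eta^m\,\frac{e^{\eta(t-\gamma_E)}}{\Gamma(1+\eta)}\bigg|_{\eta=0}.
\end{equation}
We use three inputs, each through order $a_s^3$. Throughout, $\mathcal O(\cdot)$ allows for powers of logarithms.

\medskip\noindent
\textbf{(A) Threshold factorisation}~\cite{thresh,LS}. Up to power corrections, $\sigma[\theta(\delta-\omega)]$ equals
\begin{equation}\label{eq:thr}
\sigma_\thr=\int\rd\Phi\;O\,H\,f_a(x_a)f_b(x_b)\;\mathcal C_0\Big[\tilde J\Big(\frac{u}{2E_J}\Big)\tilde S_\thr(u)\Big].
\end{equation}

\noindent
\textbf{(B) One-jettiness factorisation}~\cite{STW,JSTW}. At fixed $\omega>0$, the cross section with $\Tau\le T=\delta e^t$ is given at leading power in $T$ by
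\begin{align}
\rd\sigma_c&=\rd\Phi\;O\,H\sum_{i,j}\frac{\rd z_a}{z_a}\frac{\rd z_b}{z_b}\,
f_i\Big(\frac{x_a}{z_a}\Big)f_j\Big(\frac{x_b}{z_b}\Big)\sum_kF^{ij}_k(z_a,z_b)\,t^k,\label{eq:coll}\\
\sum_kF_k^{ij}\,t^k&=\mathcal C_t\Big[\tilde{\mathcal I}_{ai}\Big(\frac{u}{2E_a},z_a\Big)\,
\tilde{\mathcal I}_{bj}\Big(\frac{u}{2E_b},z_b\Big)\,\tilde J\Big(\frac{u}{2E_J}\Big)\,\tilde S_\Tau(u)\Big].\label{eq:F}
\end{align}
In this limit the radiation along the beams has energies $e_{a,b}=E_{a,b}(1-z_{a,b})/z_{a,b}$, so
\begin{equation}\label{eq:omegaz}
\omega=E_J+e_a+e_b-\sqrt{p_{J,T}^2+(p_{J,z}+e_a-e_b)^2}.
\end{equation}
This increases with $e_a$ and $e_b$, and vanishes only at $z_a=z_b=1$.

\medskip\noindent
\textbf{(C) Power counting.} The quantity $\omega\,\rd\sigma(\Tau\le r\omega)/\rd\omega$ has a double asymptotic expansion in non-negative powers of $\omega/Q$ and of $r$, multiplied by logarithms. Each expansion is uniform in the other ratio up to logarithms, and can be differentiated term by term. We write $\kappa>0$ for the smallest positive power occurring here or in the corrections to (A).

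\medskip
Input (C) is the usual structure of an expansion by regions~\cite{BS} with two small ratios, as used for zero-jettiness in~\cite{BEMT}. Normally $\kappa=1$, although fiducial cuts can lower it to $1/2$~\cite{ET}. Input (B) is known to fail from order $a_s^4$ onwards because of Glauber exchange~\cite{BFH,BHNS}. No failure is known at $a_s^3$, where Ref.~\cite{BHNS} expects the Glauber phase terms to be contained in the standard formula; see also~\cite{BFY}. Like any N$^3$LO application of jettiness slicing, we assume (B) at this order. We do not prove (A)--(C).

To see why the two variables complement each other, cut first on $\omega$ and then on $\Tau$. Inputs (A) and (B) give
\begin{equation}\label{eq:twocut}
\sigma=\lim_{\Delta\to0}\lim_{\delta\to0}\Big\{\sigma_\thr\big|_{\delta\to\Delta}
+\sigma_c[\theta(\omega-\Delta)\theta(\delta-\Tau)]+\sigma[\theta(\omega-\Delta)\theta(\Tau-\delta)]\Big\}.
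\end{equation}
In the second term $\omega>0$ forces an emission along a beam, which uses up one power of $a_s$. Explicitly, let $G=H\tilde J\tilde S_\Tau$ and $K=\tilde{\mathcal I}_{ai}\tilde{\mathcal I}_{bj}$. The term $K^{(0)}\propto\delta(1-z_a)\delta(1-z_b)$ does not contribute, so at third order only
\begin{equation}\label{eq:orders}
G^{(0)}K^{(3)}+G^{(1)}K^{(2)}+G^{(2)}K^{(1)}
\end{equation}
remains. This contains $\tilde S_\Tau$ to two loops. The drawback of \eqref{eq:twocut} is its nested limits. The errors are of order $(\Delta/Q)^\kappa$ and $(\delta/\Delta)^\kappa$, and thus at best of order $(\delta/Q)^{\kappa/2}$.

Our main result removes the second cut-off. Fix a step $h>0$ and an integer $p\ge0$, and introduce the Lagrange polynomials
\begin{equation}\label{eq:lagrange}
\ell_j(x)=\prod_{\substack{i=0\\ i\ne j}}^{p}\frac{x-ih}{(j-i)h},\qquad j=0,\dots,p .
\end{equation}
The resolved contribution is
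\begin{equation}\label{eq:res}
\sigma_{\rm res}=\sigma[V],\qquad V=\sum_{j=0}^p\ell_j\Big(\ln\frac{\Tau}{\omega}\Big)\,\theta\big(\Tau-\delta e^{jh}\big).
\end{equation}
The weight $V$ vanishes for $\Tau<\delta$ and equals one for $\Tau>\delta e^{ph}$. Hence $\sigma_{\rm res}$ is an NNLO cross section for a W boson and two resolved partons. With $w=\ln(\omega/\delta)$ and $\omega$ from \eqref{eq:omegaz}, the beam contribution is
\begin{equation}\label{eq:beam}
\sigma_{\rm beam}=\int\rd\Phi\;O\,H\sum_{i,j}\int\frac{\rd z_a}{z_a}\frac{\rd z_b}{z_b}\,
f_i\Big(\frac{x_a}{z_a}\Big)f_j\Big(\frac{x_b}{z_b}\Big)\,\theta(w)\sum_kF_k^{ij}\,M_k(w),
\end{equation}
where the $M_k$ are the piecewise polynomials
\begin{equation}\label{eq:M}
M_0=1,\qquad M_k(w)=k\sum_{j=1}^p\int_0^{\min(jh,\,w)}\rd t\;t^{k-1}\,\ell_j(t-w)\quad(k\ge1).
\end{equation}

\medskip\noindent
\textbf{Result.} \emph{Given (A)--(C), for $p=5$ and any fixed $h>0$, through order $a_s^3$,}
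\begin{equation}\label{eq:main}
\boxed{\;\sigma=\sigma_\thr+\sigma_{\rm beam}+\sigma_{\rm res}+\mathcal O\big((\delta/Q)^\kappa\big).\;}
\end{equation}

The term $\sigma_\thr$ needs $H$, $J$ and $S_\thr$ to three loops~\cite{hard,jet,LS}. By \eqref{eq:orders}, $\sigma_{\rm beam}$ needs $\mathcal I$ to three loops~\cite{beam} and $S_\Tau$ to two loops~\cite{soft2}. All of these are known in full colour, and all of the three-loop functions are known analytically.

\section{Cancellation of the unknown soft contribution}\label{sec:proof}

We keep $p$ general. Because $\sum_j\ell_j=1$, the complement of the resolved weight is
\begin{equation}
U=1-V=\sum_{j=0}^p\ell_j(\ln r)\,\theta\big(\delta e^{jh}-\Tau\big).
\end{equation}
If $\omega<\delta$, then $\Tau<\delta$ and $U=1$. We therefore have the exact decomposition
\begin{equation}\label{eq:split}
\sigma=\sigma[\theta(\delta-\omega)]+\sigma[\theta(\omega-\delta)\,U]+\sigma_{\rm res}.
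\end{equation}
By (A), the first term is $\sigma_\thr$ up to power corrections.

In the second term we add and subtract the approximation \eqref{eq:coll}, restricted to the physical range $\Tau\le\omega$. Put $t=\ln(\Tau/\delta)$, so that $\ln r=t-w$. The range $t<0$ has $U=1$ and gives $F_0$. The range $0<t<w$ gives $\int_0^w\rd t\,U\sum_kkF_kt^{k-1}$. Their sum is $\sum_kF_kM_k(w)$, and hence
\begin{equation}\label{eq:E}
\sigma[\theta(\omega-\delta)\,U]=\sigma_{\rm beam}+\int_0^\infty\rd w\int_{0<T\le\omega}U(\omega,T)\;\rd_TD(\omega,T),
\end{equation}
where
\begin{equation}
D(\omega,T)=\omega\frac{\rd}{\rd\omega}\big[\sigma(\Tau\le T)-\sigma_c(\Tau\le T)\big].
\end{equation}
There is no contribution from $T=0$, since $D\to0$ there by (B). The last term of \eqref{eq:E} is not small point by point: for $T\sim\omega\sim\delta$ it contains wide-angle soft radiation at leading power. We show that this part integrates to zero.

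\medskip\noindent
\emph{Separation of the leading power.} Write $D=D_0+R$, where $D_0$ is the term of order $(\omega/Q)^0$ at fixed $r=T/\omega$. By (B), the double expansion of $D$ has no term of order $r^0$. By (C), it follows that $D_0=\mathcal O(r^\kappa)$, and that every term of $R$ carries a positive power of both $r$ and $\omega/Q$. Thus $R=\mathcal O((T/Q)^\kappa)$. Beyond the kinematic limit of $\omega$ we have $D=0$, so there $R=-D_0=\mathcal O((T/\omega)^\kappa)$. Altogether,
\begin{equation}\label{eq:bounds}
D_0=\mathcal O(r^\kappa),\qquad R=\mathcal O\Big(\Big(\frac{T}{Q+\omega}\Big)^{\kappa}\Big),
\end{equation}
where the logarithms left implicit include the integrable powers of $\ln(1-r)$.

At fixed $\omega$, the weight $U$ changes only for $\delta\le T\le\delta e^{ph}$, and its total variation is bounded by a constant times $(1+w)^p$. Continue $R$ as a constant for $T>\omega$ and integrate by parts in $T$. The contribution of $R$ to \eqref{eq:E} is then bounded, up to logarithms, by a multiple of
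\begin{equation}\label{eq:Rbound}
\int_0^\infty\rd w\,(1+w)^p\Big(\frac{\delta}{Q+\delta e^w}\Big)^\kappa=\mathcal O\big((\delta/Q)^\kappa\big).
\end{equation}
The case $p=0$ is ordinary slicing. The weight therefore adds logarithms to the error estimate but does not change its power.

\medskip\noindent
\emph{Logarithmic degree of $D_0$.} For $\omega\ll Q$ the final state is the one described by (A): a jet of squared mass $s\sim\omega Q$ and soft partons of energy $\sim\omega$. At leading power the minimising axis in \eqref{eq:vars} is the jet direction, and
\begin{equation}
\omega=\frac{s}{2E_J}+\sum_{k\in X_s}n_J\cdot k,\qquad
\Tau=\frac{s}{2E_J}+\sum_{k\in X_s}\min_i n_i\cdot k .
\end{equation}
Both measurements are sums of a jet part and a soft part. Measuring $\Tau\sim\omega$ introduces no new scale, so the factorisation of the amplitudes behind (A) applies unchanged. For $u,\nu\gg1/Q$ at fixed $u/\nu$ it gives
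\begin{equation}\label{eq:joint}
\sigma[e^{-u\Tau-\nu\omega}]\to\int\rd\Phi\;O\,H\,f_af_b\,\tilde J\Big(\frac{\nu}{2E_J}\Big)\tilde S_\thr(\nu)\;\Xi,
\qquad
\Xi=\frac{\tilde J\big(\frac{u+\nu}{2E_J}\big)}{\tilde J\big(\frac{\nu}{2E_J}\big)}\,\frac{\tilde S(u,\nu)}{\tilde S_\thr(\nu)} .
\end{equation}
A change of the factorisation scale acts on $\rd\hat\sigma$ by a convolution in $z_{a,b}$. This shifts $\omega$ but not $\Tau$, so it multiplies the integrand of \eqref{eq:joint} by a factor independent of $u$. The ratio $\Xi$ is therefore independent of $\mu$. The jet function obeys
\begin{equation}
\frac{\rd\ln\tilde J(y)}{\rd\ln\mu}=2\Gamma_J(a_s)\ln(y\mu^2e^{\gamma_E})+\gamma_J(a_s),
\end{equation}
where $\Gamma_J=4C_Ja_s+\dots$ is the cusp anomalous dimension of the outgoing parton, with Casimir $C_J$. It follows that
\begin{equation}\label{eq:rge}
\frac{\rd}{\rd\ln\mu}\ln\frac{\tilde J\big(\frac{u+\nu}{2E_J}\big)}{\tilde J\big(\frac{\nu}{2E_J}\big)}
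=-\frac{\rd}{\rd\ln\mu}\ln\frac{\tilde S(u,\nu)}{\tilde S_\thr(\nu)}
=2\Gamma_J(a_s)\ln\Big(1+\frac u\nu\Big).
\end{equation}
At fixed $u/\nu$, the jet ratio depends on $\nu$ only through $\nu\mu^2/E_J$, and the soft ratio only through $\nu\mu$. The right-hand side of \eqref{eq:rge} contains no explicit $\ln\mu$. The coefficient $\Xi^{(m)}$ of $a_s^m$ is thus a polynomial in $\ln\nu$ of degree at most $m$, and
\begin{equation}
\Xi^{(1)}=-4C_J\ln\Big(1+\frac u\nu\Big)\ln\nu+(\text{degree }0).
\end{equation}

The factor multiplying $\Xi$ in \eqref{eq:joint} has degree at most $2(n-m)$ at order $a_s^{n-m}$. At order $a_s^n$ there are then three kinds of terms. Those with $m=0$ depend on $\nu$ alone. Those with $m\ge2$ have degree at most $2n-m\le2n-2$. Those with $m=1$ have degree at most $2n-2$, apart from a multiple of
\begin{equation}
2n\,\ln\Big(1+\frac u\nu\Big)\ln^{2n-1}\nu=\ln^{2n}(u+\nu)-\ln^{2n}\nu+(\text{degree}\le2n-2).
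\end{equation}
A function of $\nu$ alone is the transform of a term proportional to $\delta(\Tau)$, which lies outside the range of \eqref{eq:E}. A function of $u+\nu$ alone is the transform of a term proportional to $\delta(\omega-\Tau)$. Everything else is annihilated by $(u\partial_u+\nu\partial_\nu)^{2n-1}$. Under inverse transformation, $u\partial_u+\nu\partial_\nu$ becomes $-\partial_w$ at fixed $r$, acting on the density with respect to $\rd w\,\rd r/r$. That part of the density is therefore a polynomial in $w$ of degree at most $2n-2$.

The subtracted term obeys the same bound. For $z_{a,b}\to1$, the cumulant of $\sigma_c$ in both $\omega$ and $\Tau$ is a polynomial in $\ln\omega$ and $\ln\Tau$ of total degree at most $2n$, since each factor in \eqref{eq:F} has at most two logarithms per loop (see~\cite{BEMT} for the kernels in this limit). Taking two derivatives leaves degree $2n-2$. We conclude that at order $a_s^n$, for $0<r\le1$,
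\begin{equation}\label{eq:poly}
\rd_TD_0=\frac{\rd r}{r}\sum_{k=0}^{2n-1}N_k(r)\,w^k,\qquad N_{2n-1}(r)\propto\delta(1-r).
\end{equation}
The $N_k$ may contain plus distributions and delta functions at $r=1$. By \eqref{eq:bounds} and (C), they are $\mathcal O(r^\kappa)$ as $r\to0$.

\medskip\noindent
\emph{Integration at fixed $r$.} This decay allows us to do the $w$ integral in \eqref{eq:E} first. With $x=\ln r\le0$, the $j$th term of $U$ restricts $w$ to $0<w<jh-x$. The contribution of $D_0$ is therefore
\begin{equation}\label{eq:rho}
\rho_p=\sum_k\int_0^1\frac{\rd r}{r}\,N_k(r)\,I_k(\ln r),\qquad
I_k(x)=\frac1{k+1}\sum_{j=0}^p\ell_j(x)\,(jh-x)^{k+1}.
\end{equation}
Combining \eqref{eq:split}, \eqref{eq:E} and \eqref{eq:Rbound}, we find for every $p$ that
\begin{equation}\label{eq:general}
\sigma=\sigma_\thr+\sigma_{\rm beam}+\sigma_{\rm res}+\rho_p+\mathcal O\big((\delta/Q)^\kappa\big).
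\end{equation}
The sum in $I_k(x)$ is the Lagrange interpolant of the polynomial $y\mapsto(y-x)^{k+1}$ on the nodes $y=jh$, evaluated at $y=x$. Interpolation is exact up to degree $p$, and this polynomial vanishes at $y=x$. Moreover $\ell_j(0)=\delta_{j0}$. Hence
\begin{equation}
I_k\equiv0\quad\text{for }k<p,\qquad I_k(0)=0\quad\text{for all }k.
\end{equation}
For $p\ge2n-1$, the first property removes all terms of \eqref{eq:poly} with $k\le2n-2$, and the second removes the term with $k=2n-1$. Thus $\rho_5=0$ for $n\le3$, which establishes \eqref{eq:main}.

The price of this cancellation is a larger Monte Carlo variance. For $p=5$ the weights alternate in sign and grow like $|\ln r/h|^5$. At $\ln r=-4h$, for example, $V$ equals $126$, $-378$, $462$, $-258$ and $57$ in the five intervals above the cut.

Equation \eqref{eq:general} also offers a milder option. For $p=1$ the weight in the single interval above the cut is $1-\ln r/h$, which is positive, and $\rho_1$ involves only the $N_k$ with $k\ge1$. The non-logarithmic three-loop part of $\tilde S(u,\nu)$ enters only $N_0$, and its logarithmic part follows from lower orders through \eqref{eq:rge} and the known $\tilde S_\thr$. This version therefore needs no new three-loop input either. It does need $\tilde S(u,\nu)$ at two loops, which we have not computed.

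\section{A sum rule for the one-jettiness soft function}\label{sec:check}

Ordinary slicing uses \eqref{eq:coll} also at $\omega=0$, and reads $\sigma\simeq\sigma_c[\theta(\delta-\Tau)]+\sigma[\theta(\Tau-\delta)]$. Comparing this with \eqref{eq:general} for $p=0$ gives, at leading power,
\begin{equation}\label{eq:sumrule}
\sigma_c[\theta(\delta-\Tau)\,\theta(\delta-\omega)]-\sigma_\thr
=\sum_k\frac{1}{k+1}\int_0^1\frac{\rd r}{r}\,N_k(r)\,\ln^{k+1}\frac1r .
\end{equation}
Since $O$ is arbitrary, this holds at each Born point. At third order, the only unknown on the left is the constant term of $S_\Tau$, which multiplies the Born cross section. The right-hand side is a convergent integral over resolved configurations, which are at most double-unresolved. The sum rule thus expresses the full-colour three-loop constant through the result of~\cite{LS} and an integral of NNLO complexity.

At one loop both sides can be evaluated independently, which tests the decomposition and the normalisation of each ingredient. We divide by the Born term and by $a_s$. Let $c_{ij}=-\mathbf T_i\cdot\mathbf T_j$, so that $C_a=c_{ab}+c_{aJ}$ and $C_b=c_{ab}+c_{bJ}$. Let $L=\ln(\delta/\mu)$ and $L_{ij}=\ln(n_i\cdot n_j/2)$, with $L_{ab}=0$. The dipole $ij$ emits a soft gluon with density $8c_{ij}\,(\rd k_T/k_T)\,\rd\eta\,\rd\phi/2\pi$ in its own rapidity and azimuth. Define the convergent integrals
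\begin{equation}
X_{ij}=\int\rd\eta\,\frac{\rd\phi}{2\pi}\,\ln\frac{\min(n_i\cdot k,\,n_j\cdot k)}{\min_l n_l\cdot k}.
\end{equation}

On the left of \eqref{eq:sumrule} the jet functions cancel. The kernel $\mathcal I_{aa}$ is integrated over virtualities below $2E_a\delta$ and, by \eqref{eq:omegaz}, over $1-z_a<\delta/(E_a\,n_a\cdot n_J)$. The published one-loop functions~\cite{JSTW,beam1,BBLM} give the cumulants
\begin{align}
S_\Tau:&\quad\sum_{i<j}c_{ij}\Big[-2(2L-L_{ij})^2+\frac{\pi^2}{3}+8X_{ij}\Big],\nonumber\\
\mathcal I_{aa}:&\quad C_a\Big[2(2L-L_{aJ})^2-\frac{\pi^2}{3}\Big],\quad\text{and likewise for }b,\\
S_\thr:&\quad c_{ab}\Big[2(2L-L_{aJ}-L_{bJ})^2-\frac{\pi^2}{3}\Big].\nonumber
\end{align}
All terms with $L$ or $\pi^2$ cancel in the combination, and the left-hand side is
\begin{equation}\label{eq:lhs}
8\sum_{i<j}c_{ij}X_{ij}-4c_{ab}\,L_{aJ}L_{bJ}.
\end{equation}

On the right only $N_0$ contributes. For one soft gluon $r=\min_l(n_l\cdot k)/n_J\cdot k$, and the subtracted density is $4(C_a+C_b)\,\rd w\,\rd r/r$. The right-hand side is thus
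\begin{equation}\label{eq:rhs}
\lim_{\Lambda\to\infty}\Big[8\sum_{i<j}c_{ij}\int\rd\eta\,\frac{\rd\phi}{2\pi}\,\theta(r-e^{-\Lambda})\ln\frac1r-2(C_a+C_b)\Lambda^2\Big].
\end{equation}
For each dipole we split $\ln(1/r)$ into the integrand of $X_{ij}$ and the rest, $\ln[n_J\cdot k/\min(n_i\cdot k,n_j\cdot k)]$. For the dipole $aJ$, with $e^{2\eta}=n_J\cdot k/n_a\cdot k$, the rest gives $8\int_0^{\Lambda/2}2\eta\,\rd\eta=2\Lambda^2$. This cancels the $c_{aJ}$ part of the subtraction, and the same holds for $bJ$.

For the dipole $ab$ we use $\int\frac{\rd\phi}{2\pi}\ln(2\cosh y-2\cos\phi)=|y|$. The jet rapidity is $\eta_J=(L_{bJ}-L_{aJ})/2$, and the rest gives
\begin{equation}
8\int_{-(\Lambda-L_{bJ})/2}^{(\Lambda-L_{aJ})/2}\rd\eta\,\Big[|\eta|+|\eta-\eta_J|+\frac{L_{aJ}+L_{bJ}}{2}\Big]=4\Lambda^2-4L_{aJ}L_{bJ}.
\end{equation}
The term $4\Lambda^2$ cancels the $c_{ab}$ part of the subtraction. Hence \eqref{eq:rhs} equals \eqref{eq:lhs}, for each dipole and at every jet rapidity.

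\section{The W boson spectrum at non-zero $p_T^W$}\label{sec:pt}

The jet requirement was used only to ensure that $\Tau\to0$ selects Born configurations with three well separated directions. The same is true for
\begin{equation}
pp\to\mathrm W^\pm(\to l\nu_l)+X,\qquad p_T^W>p_{T,\rm cut}^W .
\end{equation}
At $\Tau=0$ all partons lie along the beams or along $n_J$, and those along $n_J$ carry the transverse momentum $p_T^W$. Their rapidity is then bounded by $\ln(E_{\rm cm}/p^W_{T,\rm cut})$. Equation \eqref{eq:main} therefore holds with $O$ built from the lepton momenta alone and $Q\sim p^W_{T,\rm cut}$. No jet algorithm is required.

This expresses the fiducial $p_T^W$ spectrum at $\mathcal O(\alpha_s^4)$, one order beyond~\cite{GGGHW,source}, through published functions and an NNLO calculation. It applies to each charge separately, and hence also to the ratio $\mathrm W^-/\mathrm W^+$. The boson enters the unresolved terms only through $H$ and the Born channels, so the same formula holds for Z+jet and Higgs+jet production.

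\section{Conclusion}

We have shown that, under the standard factorisation and power counting assumptions, the N$^3$LO corrections to W+jet production and to the $p_T^W$ spectrum can be sliced in full colour without the three-loop one-jettiness soft function. A polynomial weight on the resolved events replaces it by the known threshold soft function. There is a single cut-off, and the power of the slicing error is unchanged.

We have not evaluated the formula numerically, and its efficiency remains to be tested. A prediction also needs the resolved NNLO cross section for W+2 jets. To our knowledge, the two-loop amplitudes for that process have so far been published only at leading colour~\cite{W4p}. The unresolved part of the calculation requires no further loop computation.

\end{document}
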